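\documentclass[twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\parenv}[1]{\left(#1\right)}
\newcommand{\eqdef}{\triangleq}
\newcommand{\E}{\mathbb{E}}
\newcommand{\har}{\mathsf{H}}
\newcommand{\ccap}{\mathsf{cap}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Send}{S^{\mathrm{end}}}
\newcommand{\Sint}{S^{\mathrm{int}}}
\newcommand{\Stan}{S^{\mathrm{tan}}}

\begin{document}

\title{\textbf{The Capacity of End and Interspersed
Duplication: A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elishco, Farnoud, Schwartz, and Bruck determined the capacity of two
P\'olya string models, end duplication and interspersed duplication,
for every seed string and all noise parameters. We give a short,
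self-contained proof of their theorem. End duplication is handled by
the chain rule and a one-step recursion for an expectation.
Interspersed duplication is then squeezed between end duplication and
a count of strings by their number of zeros. No limit theorem for urns,
stochastic approximation, or enumeration of histories is needed. The
proof also applies to every insertion rule that is independent of the
letters.
\end{abstract}

\section{Introduction}

\IEEEPARstart{G}{enomes} grow in part by copying pieces of themselves,
and repeats make up much of human DNA \cite{Lan01}. When data is stored
in a living organism, such copying acts as noise. It is then natural to
ask how much randomness a long run of duplications leaves in a string.

The combinatorial form of this question, in which one counts the
reachable strings, was treated in \cite{FarSchBru16}, and a random
model was proposed in \cite{FarSchBru15}. Elishco, Farnoud, Schwartz,
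and Bruck \cite{EFSB18} introduced P\'olya string models, in which each
step inserts a noisy copy of one random letter, and defined their
capacity as the entropy gained per step. The journal version
\cite{EFSB19} calls this quantity the entropy rate. Later work has
addressed substring frequencies \cite{Lou18}, their fluctuations
\cite{KorEli26}, and reverse-complement duplication \cite{BenSch21}.

The main result of \cite{EFSB18} is the exact capacity of end
duplication and of interspersed duplication. The two are equal. Without
noise, the capacity is the mean of the binary entropy function under a
beta distribution, and it has a closed form in harmonic numbers. If
zeros and ones are miscopied with probabilities $\delta_0$ and
$\delta_1$, not both zero, the capacity is
$H_2(\delta_1/(\delta_0+\delta_1))$.

The proof in \cite{EFSB18}, which is the version we compare with
throughout, has three parts. The noiseless case uses the exact
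probability of each string, binomial asymptotics, and the beta limit
law of the P\'olya urn. The noisy case uses stochastic approximation,
and then conditions on a typical set of infinite sequences.
Interspersed duplication uses estimates on equivalence classes of
permutations, after which both cases are analyzed again.

Our goal is to remove this machinery. Theorems~\ref{th:end0},
\ref{th:end1}, and~\ref{th:int} below contain Theorems 3, 8, and 14 of
\cite{EFSB18} in full. Each of the first two rests on computing how one
function of the letter counts changes in one step. The third rests on
the observation that, once the insertion positions are known, an
interspersed-duplication string is a fixed rearrangement of an
end-duplication string. Apart from elementary analysis, we use only
Euler's beta integral and the basic rules for entropy \cite{CovTho06}.

The individual tools have precedents. The chain rule and counting by
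composition both appear in \cite{EFSB18}, as does the expansion of the
beta integral in its exponent. The function $G(x,y)/(x+y)$ of
Section~\ref{sec:end} is the Bayesian estimate of entropy of Wolpert
and Wolf \cite{WolWol95}. For Poisson--Dirichlet sampling, the
increments of the analogue of $G$ were computed in \cite{MarSan23}, and
the martingale property was verified in \cite{Mar23}. Second-moment
recursions like that of Lemma~\ref{lem:noisy} are standard for urns
\cite{Fre65} and for the elephant random walk \cite{SchTri04}. Our
contribution is the squeeze in Theorem~\ref{th:int}, and the
arrangement of these tools into a proof that needs nothing else.

Section~\ref{sec:prelim} describes the models. The main theorem is
proved in Sections~\ref{sec:end} and~\ref{sec:int}.
Section~\ref{sec:tan}, on which that proof does not depend, shortens
the arguments of \cite{EFSB18} for tandem duplication.
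Section~\ref{sec:conc} contains closing remarks.

\section{Preliminaries}
\label{sec:prelim}

All strings are binary. We write $\abs{w}_a$ for the number of times
the letter $a$ occurs in $w$, and $[m]\eqdef\{1,\dots,m\}$. Entropy is
measured in bits, and $H_2(p)\eqdef-p\log_2p-(1-p)\log_2(1-p)$ with
$0\log_20=0$. The harmonic numbers are
$\har_m\eqdef\sum_{j=1}^m1/j$, with $\har_0=0$.

Fix $\delta_0,\delta_1\in[0,1]$ and a nonempty seed $S(0)=s$. To pass
from $S(n)$ to $S(n+1)$, select a uniformly random position of $S(n)$
and copy the letter $a$ found there, complementing the copy with
probability $\delta_a$. The copy is then inserted as follows.

\paragraph{\textbf{End Duplication}}
In $\Send$ it is appended to the string.

\paragraph{\textbf{Interspersed Duplication}}
In $\Sint$ it goes into a gap chosen independently and uniformly, the
two ends of the string counting as gaps.

\paragraph{\textbf{Tandem Duplication}}
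In $\Stan$ it goes directly after the selected letter.

The capacity of a model $S$ is
\[
\ccap(S)\eqdef\limsup_{n\to\infty}\frac1nH(S(n)).
\]

Let $t_0\eqdef\abs{s}_0$, $t_1\eqdef\abs{s}_1$, and $t\eqdef t_0+t_1$.
The symbol $N$ always stands for $t+n$, the length of $S(n)$. We put
\[
x_n\eqdef\abs{S(n)}_0,\qquad y_n\eqdef\abs{S(n)}_1,\qquad
z_n\eqdef x_n/N.
\]
Given the first $n$ steps, the next letter created is $0$ with
probability $g(z_n)$, where
\[
g(z)\eqdef(1-\delta_0)z+\delta_1(1-z).
\]
In particular, the process $(z_n)$ has the same distribution in all
three models.

\section{End Duplication}
\label{sec:end}

Since $\Send(i+1)$ is $\Send(i)$ followed by one letter, the chain rule
gives the exact formula
\begin{equation}\label{eq:chain}
H(\Send(n))=\sum_{i=0}^{n-1}\E H_2(g(z_i)).
\end{equation}
If the terms of this sum converge, then $H(\Send(n))/n$ converges to
the same limit. It remains to find that limit.

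\subsection{The Noiseless Channel: $\delta_0=\delta_1=0$}

Here $g(z)=z$. For integers $x,y\geq0$ define
\[
G(x,y)\eqdef x(\har_{x+y}-\har_x)+y(\har_{x+y}-\har_y).
\]

\begin{lemma}\label{lem:noiseless}
Let $\delta_0=\delta_1=0$ and $c\eqdef(\log_2e)\,G(t_0,t_1)/t$. Then
for all $n\geq0$,
\[
c\leq\E H_2(z_n)\leq c+\frac{\log_2e}{N}.
\]
\end{lemma}

\begin{IEEEproof}
Let $x+y=N$. From $(m+1)\har_{m+1}-m\har_m=\har_m+1$ we get
\begin{align*}
G(x+1,y)-G(x,y)&=\har_N-\har_x,\\
G(x,y+1)-G(x,y)&=\har_N-\har_y.
\end{align*}
These two moves have probabilities $x/N$ and $y/N$, so the expected
increment is $G(x,y)/N$. Each step thus multiplies $\E G(x_n,y_n)$ by
$(N+1)/N$, and
\begin{equation}\label{eq:const}
\frac{\E G(x_n,y_n)}{N}=\frac{G(t_0,t_1)}{t}.
\end{equation}

If $x,y\geq1$, comparing $\int_x^N\dif u/u$ with its lower and upper
sums gives
\[
0\leq\ln\frac Nx-(\har_N-\har_x)\leq\frac1x-\frac1N.
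\]
Multiplying by $x$ and adding the same inequality for $y$, we obtain
\[
0\leq(\ln2)\,NH_2(x/N)-G(x,y)\leq1.
\]
This also holds if $x=0$ or $y=0$, when both terms vanish. Now put
$(x,y)=(x_n,y_n)$, take expectations, and use \eqref{eq:const}.
\end{IEEEproof}

\begin{theorem}\label{th:end0}
If $\delta_0=\delta_1=0$, then for every seed
\[
\ccap(\Send)=\frac{\log_2e}{t}
\parenv{t\har_t-t_0\har_{t_0}-t_1\har_{t_1}}.
\]
When $t_0,t_1\geq1$, this equals $\int_0^1\beta(p)H_2(p)\dif p$, where
\[
\beta(p)\eqdef\frac{(t-1)!}{(t_0-1)!\,(t_1-1)!}\,
p^{t_0-1}(1-p)^{t_1-1}
\]
is the $\mathrm{Beta}(t_0,t_1)$ density.
\end{theorem}

\begin{IEEEproof}
The first claim follows from \eqref{eq:chain} and
Lemma~\ref{lem:noiseless}. For the second, take Euler's integral
\[
F(u)\eqdef\int_0^1p^u(1-p)^{t_1-1}\dif p
=\frac{(t_1-1)!}{(u+1)\dotsm(u+t_1)}
\]
for $u>0$. We may differentiate under the integral sign, as
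$\abs{\ln p}$ is integrable. Since $\int_0^1p\beta(p)\dif p=t_0/t$,
\[
-\int_0^1\beta(p)\,p\ln p\dif p
=-\frac{t_0}{t}\cdot\frac{F'(t_0)}{F(t_0)}
=\frac{t_0}{t}(\har_t-\har_{t_0}).
\]
Adding the same identity with $(p,t_0)$ and $(1-p,t_1)$ exchanged gives
$(\ln2)\int_0^1\beta(p)H_2(p)\dif p=G(t_0,t_1)/t$.
\end{IEEEproof}

\begin{example}
For $s=01$ we have $G(1,1)=1$, so the capacity is
$\frac12\log_2e\approx0.7213$.
\end{example}

\subsection{The Noisy Channel: $\delta_0+\delta_1>0$}

Put $\lambda\eqdef\delta_0+\delta_1$ and
$\alpha\eqdef\delta_1/\lambda$, so that
\begin{equation}\label{eq:g}
g(z)-\alpha=(1-\lambda)(z-\alpha).
\end{equation}

\begin{lemma}\label{lem:noisy}
Let $\lambda>0$ and $\gamma\eqdef\min\{\lambda,1\}$. Then
$\E(z_n-\alpha)^2\leq(t/\gamma)N^{-\gamma}$ for all $n\geq0$.
Consequently, $\E H_2(z_n)$ and $\E H_2(g(z_n))$ both tend to
$H_2(\alpha)$.
\end{lemma}

\begin{IEEEproof}
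Let $d_n\eqdef x_n-\alpha N$. The increment $d_{n+1}-d_n$ lies in
$[-1,1]$, and by \eqref{eq:g} its conditional mean is
$(1-\lambda)d_n/N$. Expanding the square and using
$\gamma\leq\lambda$,
\[
\E d_{n+1}^2\leq\parenv{1+\frac{2-2\gamma}{N}}\E d_n^2+1.
\]
We show by induction that $\E d_n^2\leq CN^{2-\gamma}$ with
$C\eqdef t/\gamma$. This holds for $n=0$ because $d_0^2\leq t^2$. If it
holds for $n$, then, as $1\leq C\gamma N^{1-\gamma}$,
\[
\E d_{n+1}^2\leq C\parenv{N^{2-\gamma}+(2-\gamma)N^{1-\gamma}}
\leq C(N+1)^{2-\gamma},
\]
where the last step is the convexity of $u\mapsto u^{2-\gamma}$.
Dividing $\E d_n^2\leq CN^{2-\gamma}$ by $N^2$ proves the bound.

Hence $z_n\to\alpha$ in probability. The two limits follow because
$H_2$ and $H_2\circ g$ are continuous on $[0,1]$ and
$g(\alpha)=\alpha$.
\end{IEEEproof}

\begin{theorem}\label{th:end1}
If $\delta_0+\delta_1>0$, then for every seed
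\[
\ccap(\Send)=H_2\parenv{\frac{\delta_1}{\delta_0+\delta_1}}.
\]
\end{theorem}

\begin{IEEEproof}
Combine \eqref{eq:chain} with Lemma~\ref{lem:noisy}.
\end{IEEEproof}

\section{Interspersed Duplication}
\label{sec:int}

In both cases above we found that
\begin{equation}\label{eq:both}
\lim_{n\to\infty}\frac1nH(\Send(n))
=\lim_{n\to\infty}\E H_2(z_n).
\end{equation}
This is all we need to know about the noise and the seed.

\begin{theorem}\label{th:int}
For every seed, all $\delta_0,\delta_1\in[0,1]$, and all $n$,
\[
H(\Send(n))\leq H(\Sint(n))\leq N\,\E H_2(z_n)+\log_2(N+1).
\]
Consequently, $\ccap(\Sint)=\ccap(\Send)$.
\end{theorem}

\begin{IEEEproof}
Run $\Send$, and independently of it draw independent positions
$J_1,J_2,\dots$, with $J_i$ uniform on $[t+i]$. Starting again from
$s$, at step $i$ insert the $i$th letter appended by $\Send$ so that it
occupies position $J_i$. The two strings always have the same number of
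zeros. So, given the past, the letter inserted next is $0$ with
probability $g(z_n)$, and its position is uniform and independent of
it. The new process is therefore $\Sint$.

For each value of $J\eqdef(J_1,\dots,J_n)$, the string $\Sint(n)$ is
obtained from $\Send(n)$ by a fixed permutation of coordinates. Hence
\begin{align*}
H(\Sint(n))&\geq H(\Sint(n)\mid J)\\
&=H(\Send(n)\mid J)=H(\Send(n)).
\end{align*}

For the upper bound, $x_n$ takes at most $N+1$ values, and $\binom Nk$
strings of length $N$ have $k$ zeros. Thus
\[
H(\Sint(n))\leq\log_2(N+1)+\E\log_2\binom{N}{x_n}.
\]
Taking $p=k/N$ in $\binom Nkp^k(1-p)^{N-k}\leq1$ gives
\begin{equation}\label{eq:binom}
\log_2\binom Nk\leq NH_2(k/N),
\end{equation}
which proves the upper bound. Finally, divide both bounds by $n$ and
apply \eqref{eq:both}.
\end{IEEEproof}

This completes the proof of the main theorem.

\section{Tandem Duplication}
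\label{sec:tan}

In tandem duplication the position of a new letter carries information
about its value, so the lower bound of Theorem~\ref{th:int} is lost.
The counting argument still applies, and it improves if we also count
runs.

\subsection{The General Upper Bound}

The next theorem comprises Theorems 9 and 13 of \cite{EFSB18}. The
latter is obtained there from the almost-sure limits of pair
frequencies and an entropy bound of the kind developed in \cite{Lou18}.
We use the same statistics, but need only their expectations.

\begin{theorem}\label{th:tan}
If $\delta_0=\delta_1=0$, then $\ccap(\Stan)=0$. Otherwise,
\[
\ccap(\Stan)\leq\alpha H_2\parenv{\frac{2\delta_0}{1+\lambda}}
+(1-\alpha)H_2\parenv{\frac{2\delta_1}{1+\lambda}}.
\]
\end{theorem}

\begin{IEEEproof}
Read $\Stan(n)$ cyclically, and let $r_n$ be the number of zeros
followed by a one. This is also the number of ones followed by a zero.
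The string is determined by its first letter, by which of its zeros
(numbered from the left) are followed by a one, and by which of its
ones are followed by a zero. Given $x_n$ and $r_n$, this leaves at most
$2\binom{x_n}{r_n}\binom{y_n}{r_n}$ possibilities.

A step raises $r_n$ by one if the selected letter equals its successor
and the copy is complemented, and otherwise leaves $r_n$ unchanged.
Without noise, $r_n$ is constant, so only polynomially many strings
occur and the capacity is $0$.

Now let $\lambda>0$. There are $x_n-r_n$ zeros and $y_n-r_n$ ones that
equal their successors, so
\[
\E r_{n+1}=\parenv{1-\frac\lambda N}\E r_n
+\delta_0\E z_n+\delta_1(1-\E z_n).
\]
By Lemma~\ref{lem:noisy}, the sum of the last two terms tends to
$(1+\lambda)\rho$, where
$\rho\eqdef2\delta_0\delta_1/(\lambda(1+\lambda))$. Hence
$e_n\eqdef\E r_n-\rho N$ satisfies $e_{n+1}=(1-\lambda/N)e_n+o(1)$.
Since $\abs{1-\lambda/N}\leq1$, we get $e_n=o(n)$, that is,
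$\E r_n/n\to\rho$.

The function $\phi(x,r)\eqdef xH_2(r/x)$, with $\phi(0,0)=0$, is
continuous, homogeneous of degree one, and concave on $0\leq r\leq x$.
By \eqref{eq:binom} and Jensen's inequality,
\begin{align*}
H(\Stan(n))\leq{}&\phi(\E x_n,\E r_n)+\phi(\E y_n,\E r_n)\\
&+1+2\log_2(N+1).
\end{align*}
Thus $\ccap(\Stan)\leq\phi(\alpha,\rho)+\phi(1-\alpha,\rho)$, which is
the stated bound.
\end{IEEEproof}

\subsection{The Complementing Channel: $\delta_0=\delta_1=1$}

Here Theorem~\ref{th:tan} gives the upper bound $H_2(1/3)$. The lower
bound in \cite[Theorem~11]{EFSB18}, which we do not revisit, is derived
from the following identity. It is proved in
\cite[Lemma~10]{EFSB18} by comparing several recursions. A direct proof
comes from inserting the largest element, as in the classical
recurrence for Eulerian numbers. The \emph{signature} of a permutation
of $[n]$ is the string of length $n-1$ that records each ascent as $1$
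and each descent as $0$.

\begin{lemma}\label{lem:sig}
Let $\delta_0=\delta_1=1$, $s=0$, and $n\geq1$. Then $\Stan(n)=01u$,
where $u$ is distributed as the signature of a uniformly random
permutation of $[n]$.
\end{lemma}

\begin{IEEEproof}
For $n=1$ both strings are empty. We compare the $n+1$ equally likely
moves from a given $u$.

A tandem duplication in $01u$ either inserts a $0$ into $u$, at its
start or after a $1$, or inserts a $1$, at its start or after a $0$.
Inserting $n+1$ into a permutation with signature $u$ either inserts a
$0$ into $u$, at its start or after a $1$, or inserts a $1$, before a
$0$ or at its end.

The moves that insert a $0$ coincide. Writing
$u=1^{k_0}01^{k_1}0\dotsm01^{k_m}$ with all $k_j\geq0$, in both lists
the moves that insert a $1$ increase one exponent by one, and there is
exactly one such move for each exponent. So the transition
probabilities agree, and the claim follows by induction.
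\end{IEEEproof}

\section{Conclusion}
\label{sec:conc}

We have obtained the capacity of end and interspersed duplication from
two one-step recursions and one pair of entropy inequalities. The proof
yields somewhat more than the original statement.
\begin{itemize}
\item
The limit superior defining these two capacities is a limit.
\item
Theorem~\ref{th:int} does not depend on the distribution of the
positions. Every rule whose sequence of insertion positions is
independent of the sequence of created letters has the same capacity,
and end duplication has the least entropy among these rules for every
$n$.
\item
Without noise, Lemma~\ref{lem:noiseless} gives, for all such rules and
all $n$,
\[
nc\leq H(S(n))\leq(n+t)c+\log_2\bigl(e(n+t+1)\bigr).
\]
\end{itemize}
The argument does not determine the capacity of noisy tandem
duplication, where positions and letters are dependent.

\end{document}
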